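# The numbers game beyond dominant positions: a sharp threshold, rates of divergence, and a polynomial-time convergence test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly proved that the numbers game on a connected graph can terminate from a nonzero dominant position only if the graph is a Dynkin diagram or, for Eriksson's E-games, a graph of finite Coxeter type. We strengthen this classification in three ways. First, dominance can be replaced by a much weaker inequality. For integer amplitudes it suffices that the positive populations outweigh the negative ones by a factor greater than 6, and 6 is best possible. Second, we determine for every E-game how fast a dominant position must diverge: the slowest possible growth is linear, quadratic, or exponential, according to the affine subgraphs present. Third, for integer data we drop all restrictions on the initial position. Convergence can be decided, and the terminal position and number of steps found, in polynomial time, and the decision problem is P-complete. The same method recognizes the roots of any Kac–Moody algebra in polynomial time.

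**Contents**

1. Introduction and main results
2. Proof of the first main result
3. Game play on affine graphs
4. Sweeps and the proof of the second main result
5. Deciding convergence, and roots of Kac–Moody algebras
6. Comments

## 1. Introduction and main results

In the numbers game of Mozes [M], a player repeatedly picks a node of a graph that carries a positive number, negates that number, and adds multiples of it to the numbers at the neighboring nodes. Donnelly [D1] found the graphs on which this process can stop when the initial numbers are nonnegative and not all zero. We ask how much negativity his theorem tolerates, how fast the numbers must grow when play does not stop, and whether the outcome from an arbitrary position can be found without playing the game out.

Let $I=\{1,\dots,n\}$. An *E-GCM* is a real $n\times n$ matrix $M=2\,\mathrm{Id}-A$, where $A=(a_{ij})$ is nonnegative with zero diagonal, $a_{ij}=0$ exactly when $a_{ji}=0$, and each nonzero product $a_{ij}a_{ji}$ is either at least $4$ or equal to $4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\ge3$. An E-GCM with integer entries is a *GCM*. Joining $i$ to $j$ whenever $a_{ij}\neq0$ gives the *E-GCM graph* $(\Gamma,M)$. Subgraphs are induced, and we identify them with their node sets. The $m_{ij}$ define a Coxeter group $W$, where $m_{ij}=2$ for nonadjacent nodes and $m_{ij}=\infty$ for products at least $4$. When $W$ is finite, $(\Gamma,M)$ is an *E-Coxeter graph*. The E-Coxeter graphs with integer matrices are the *Dynkin diagrams*.

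A *position* is a real row vector $\lambda$, whose entries are called *populations*. It is *dominant* if $\lambda\ge0$. *Firing* node $i$ is legal when $\lambda_i>0$, and it produces the position $s_i\lambda$ with entries $\lambda_j-M_{ij}\lambda_i$. We call $\lambda_i$ the *amount* fired. A *game sequence* is a maximal sequence of legal firings. It is *convergent* if it is finite, and it then ends at a *terminal position*. Theorems 1.1 and 1.3 of [D1] assert the following.

**Theorem (Donnelly).** *A connected E-GCM graph has a nonzero dominant position with a convergent game sequence if and only if it is an E-Coxeter graph. On such a graph, all game sequences from a given position converge, with a common length and terminal position.*

The theorem also appears in [D2], and Donnelly and Eriksson [DE] proved it by Perron–Frobenius theory. It amounts to a strict convexity property of the Tits cone; see [D3] and [V].

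Put $\mathrm{pos}(\lambda)=\sum_i\max(\lambda_i,0)$ and $\mathrm{neg}(\lambda)=\sum_i\max(-\lambda_i,0)$. Let $\theta$ be the minimum of $1$ and the nonzero $a_{ij}$. Thus $\theta=1$ for every GCM and for every symmetric E-GCM. Our first main result contains Donnelly's classification as the case $\mathrm{neg}(\lambda)=0$.

**Theorem 1.1.** *A connected E-GCM graph has a position $\lambda$ with a convergent game sequence and with*
$$\mathrm{pos}(\lambda)>6\,\theta^{-n}\,\mathrm{neg}(\lambda)$$
*if and only if it is an E-Coxeter graph. For GCM graphs the condition reads $\mathrm{pos}(\lambda)>6\,\mathrm{neg}(\lambda)$, and the statement fails if $6$ is replaced by any smaller constant.*

For a connected subgraph $J$, let $\rho_J$ be the spectral radius of the submatrix $A_J$. Following Vinberg's trichotomy [V], call $J$ *affine* if $\rho_J=2$ and *indefinite* if $\rho_J>2$. The remaining case is that of the E-Coxeter graphs (Lemma 3.1).

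Write $\|\lambda\|=\max_i|\lambda_i|$. For a nonzero dominant $\lambda$, let $m(\lambda)$ be its least positive population, and let $G_\lambda(k)$ be the least value of $\|\nu\|$ among positions $\nu$ reached from $\lambda$ by $k$ legal firings. Our second main result gives the rate of divergence in Donnelly's theorem.

**Theorem 1.2.** *Let $(\Gamma,M)$ be a connected E-GCM graph that is not an E-Coxeter graph. There are constants $C_1,C_2>0$ and $r_1,r_2>1$, depending only on $M$, such that the following hold for all nonzero dominant $\lambda$ and all $k\ge1$.*

*(a) If $\Gamma$ is affine, then $C_1m(\lambda)\,k\le G_\lambda(k)\le C_2\|\lambda\|\,k$.*

*(b) If $\Gamma$ has a proper affine subgraph, then $C_1m(\lambda)\,k^2\le G_\lambda(k)\le C_2\|\lambda\|\,k^2$.*

*(c) If $\Gamma$ has no affine subgraph, then $C_1m(\lambda)\,r_1^k\le G_\lambda(k)\le\|\lambda\|\,r_2^k$.*

As a consequence, the Dynkin diagrams form the first of exactly four classes.

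**Corollary 1.3.** *For a connected GCM graph, let $L(N)$ be the greatest length of a convergent game sequence from an integer position with $\|\lambda\|\le N$. As $N\to\infty$, the order of $L(N)$ is as follows.*

| Graph | $L(N)$ |
|---|---|
| Dynkin diagram | $\Theta(1)$ |
| indefinite, with no affine subgraph | $\Theta(\log N)$ |
| indefinite, with an affine subgraph | $\Theta(\sqrt N)$ |
| affine | $\Theta(N)$ |

In the last two classes, a game can last exponentially long in the number of digits of its initial position. Our third main result shows that its outcome can still be found quickly.

**Theorem 1.4.** *There is a polynomial-time algorithm which, given any GCM $M$ and any integer position $\lambda$, both in binary, decides whether $\lambda$ has a convergent game sequence. If it does, the algorithm returns the terminal position and the length. The decision problem is P-complete under logspace reductions, even when all nonzero $a_{ij}$ equal $1$.*

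Several related facts are known. For indefinite GCMs, the closure of the Tits cone is cut out by the infinitely many imaginary roots [K1, Proposition 5.8]; Dyer [Dy] develops this duality for Coxeter groups. It is the idea behind Lemma 2.2 below. Convergence on affine graphs was settled by Mozes and Eriksson (see the summary in [GSS]), and Theorem 1.2(a) follows readily from that theory. Eriksson [E3] proved that reachability of one position from another is decidable. We know of no earlier source for the sharp constant in Theorem 1.1, for the classification of the indefinite case in Theorem 1.2, or for Theorem 1.4. The last two rest on one inequality, Lemma 4.1, which needs no symmetrizability.

## 2. Proof of the first main result

**Step 1: Eriksson's theorems.** We use [E2, Theorem 3.1] and [E1, Proposition 4.1] in the following form.

**Theorem 2.1 (Eriksson).** *On an E-GCM graph, the game sequences from a given position either all diverge, or all converge with the same length and terminal position. Every legal firing sequence spells a reduced word in $W$.*

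We may therefore speak of convergent and divergent *positions*. Three consequences will be used throughout.

- On an E-Coxeter graph, no legal sequence is longer than the longest element of $W$. For a Dynkin diagram this length is at most $2n^2$. This proves the "if" part of Theorem 1.1.
- A position diverges if its restriction to some subgraph diverges.
- Either $\lambda=s_i\lambda$, or one of these two positions arises from the other by a legal firing. So convergence and the terminal position are constant on $W$-orbits.

**Step 2: Test vectors.** Let $\alpha_1,\dots,\alpha_n$ be the standard column vectors. For a column vector $v$, put $\langle\lambda,v\rangle=\sum_i\lambda_iv_i$ and $S_iv=v-(Mv)_i\alpha_i$. Then $\langle s_i\lambda,v\rangle=\langle\lambda,S_iv\rangle$. A *test vector* is a nonzero $v\ge0$ with $Av\ge2v$. This inequality needs checking only on the support of $v$.

**Lemma 2.2.** *Suppose $\Gamma$ is connected and has a test vector with support $J$ whose nonzero entries lie in $[1,H]$. Then every convergent position satisfies $\mathrm{pos}(\lambda)\le H\theta^{-(n-|J|)}\mathrm{neg}(\lambda)$.*

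*Proof.* Let $Z$ be the set of vectors $v$ such that $\langle\lambda,v\rangle\le0$ for all convergent $\lambda$. It is convex, and it is stable under every $S_i$ by Step 1.

If $v$ is a test vector, a legal firing at $i$ changes $\langle\lambda,v\rangle$ by $-\lambda_i(Mv)_i\ge0$. The pairing is nonpositive at a terminal position, so $v\in Z$.

Now suppose $v\in Z$ is nonnegative, with all nonzero entries at least $\theta^t$. Let $i$ be a node outside its support but adjacent to it. Then $S_iv=v+(Av)_i\alpha_i$ and $(Av)_i\ge\theta^{t+1}$, so $v+\theta^{t+1}\alpha_i\in Z$ by convexity.

Starting with the given test vector, we obtain after $n-|J|$ such steps a vector $v\in Z$ with all entries in $[\theta^{n-|J|},H]$. For convergent $\lambda$,
$$0\ge\langle\lambda,v\rangle\ge\theta^{n-|J|}\mathrm{pos}(\lambda)-H\,\mathrm{neg}(\lambda).\qquad\square$$

It remains to show that $\mathrm{pos}(\lambda)\le6\theta^{-n}\mathrm{neg}(\lambda)$ for convergent $\lambda$ when $(\Gamma,M)$ is connected and not E-Coxeter. On each edge we have $a_{ij}a_{ji}\ge1$ and $a_{ij},a_{ji}\ge\theta$. Hence there is a number $b$ with
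$$\theta\le b\le\theta^{-1},\qquad a_{ij}\ge b,\qquad a_{ji}\ge b^{-1}.\tag{1}$$

**Step 3: Graphs with a cycle.** Number the nodes of a cycle modulo its length $\ell$. Choose $b_i$ as in (1) for the pair $(i,i+1)$, and let $g$ be the geometric mean of the $b_i$. There is a vector $v$, positive on the cycle and zero elsewhere, with $v_{i+1}=gv_i/b_i$. On the cycle,
$$(Av)_i\ge b_iv_{i+1}+v_{i-1}/b_{i-1}=(g+g^{-1})v_i\ge2v_i.\tag{2}$$
Consecutive entries differ by a factor of at most $\theta^{-2}$, and any two nodes of the cycle are at most $\ell/2$ steps apart. After scaling $v$, Lemma 2.2 applies with $H=\theta^{-\ell}$. It gives $\mathrm{pos}(\lambda)\le\theta^{-n}\mathrm{neg}(\lambda)$.

**Step 4: Trees with $\theta=1$.** We exhibit a test vector with nonzero entries in $[1,6]$. The cases follow the usual classification of Coxeter graphs [H, §2.7].

Call an edge *heavy* if its product exceeds $1$. The product is then $2$, or $\tau=(3+\sqrt5)/2$, or at least $3$. On every other edge, $a_{ij}=a_{ji}=1$. In listing entries along a path, we mark a heavy edge by a bar. If $i$ is on its left and $j$ on its right, we write $p=a_{ij}$ and $q=a_{ji}$. Note that $1\le q\le pq$.

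If some edge has $pq\ge4$, orient it so that $p\ge q$ and use $(\max(1,2/q)\mid1)$. Assume from now on that all products are less than $4$.

If the underlying tree is not of shape $A$, $D$, or $E$, it contains a tree of shape $\widetilde D$ or $\widetilde E$. The standard null vector of that simply-laced diagram has entries in $\{1,\dots,6\}$. It is a test vector because $\theta=1$.

Otherwise there is a heavy edge, since the graph is not E-Coxeter. Suppose there is also a second heavy edge or a node of degree at least $3$. Take the shortest path, possibly a single node, joining the first heavy edge to this second edge or branch node, and put $2$ on its nodes. For each chosen heavy edge $ij$, with $i$ on the path, put $a_{ji}$ on $j$. In the branch case, put $1$ on two further neighbors of the branch node. The attachment at either end $i$ of the path contributes at least $2$ to $(Av)_i$, and we obtain a test vector.

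We are left with a path having exactly one heavy edge, with $n_1$ nodes on its left and $n_2\le n_1$ on its right. Use the following vectors.

| Case | Test vector | Inequality just left of the bar |
|---|---|---|
| $pq\ge3,\ n_1\ge2$ | $(1,2\mid q)$ | $1+pq\ge4$ |
| $pq=\tau,\ n_1\ge4$ | $(1,2,3,4\mid2q)$ | $3+2\tau\ge8$ |
| $pq=\tau,\ n_2\ge2$ | $(\tfrac32,3\mid2q,q)$ | $\tfrac32+2\tau\ge6$ |
| $pq=2,\ n_1\ge3,\ n_2\ge2$ | $(1,2,3\mid2q,q)$ | $2+4\ge6$ |

Equality holds at the other nodes of each support. The paths not covered by the table have Coxeter type $I_2(m)$, $B_n$, $F_4$, $H_3$, or $H_4$. Lemma 2.2 now gives $\mathrm{pos}(\lambda)\le6\,\mathrm{neg}(\lambda)$.

**Step 5: Rescaling.** For a positive diagonal matrix $D=\mathrm{diag}(d_i)$, the map $\lambda\mapsto\lambda D$ identifies the game for $M$ with the game for its *rescaling* $D^{-1}MD$. On a tree we can arrange that $d_i/d_j=b$ on each edge, with $b$ as in (1). The rescaled graph then falls under Step 4, and $\max d_i/\min d_i\le\theta^{-n}$. Therefore $\mathrm{pos}(\lambda)\le6\theta^{-n}\mathrm{neg}(\lambda)$.

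**Step 6: Sharpness.** The null vector $\delta$ of the simply-laced graph $\widetilde E_8$ has an entry $1$ and an entry $6$. For $0<t<6$, put populations $t$ and $-1$ on these two nodes respectively, and $0$ elsewhere. Then $\langle\lambda,\delta\rangle<0$, so $\lambda$ converges by Lemma 3.2(b) below, while $\mathrm{pos}(\lambda)=t\,\mathrm{neg}(\lambda)$. Theorem 1.1 is proved. $\square$

## 3. Game play on affine graphs

By Perron–Frobenius theory, for connected $J$ the matrix $A_J$ has positive left and right eigenvectors for the simple eigenvalue $\rho_J$. Moreover $\rho_J<\rho_{J'}$ whenever $J\subsetneq J'$ are connected. Fix such a right eigenvector $\delta^J$, extended by zero to $I$. The next lemma is essentially Vinberg's [V].

**Lemma 3.1.** *A connected E-GCM graph is an E-Coxeter graph if and only if $\rho_I<2$. If $\rho_I=2$, then $M$ is a rescaling of a GCM.*

*Proof.* Suppose $\Gamma$ has a cycle, so that it is not E-Coxeter. Pairing the vector $v$ of Step 3 with a positive left eigenvector shows that $\rho_I\ge2$, with equality only if $Av=2v$. In that event $\Gamma$ is the cycle itself and equality holds throughout (2). Rescaling by $d_i=v_i$ then makes every nonzero $a_{ij}$ equal to $1$.

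On a tree, rescaling can split each product $a_{ij}a_{ji}$ into any two positive factors, and it preserves $\rho_I$. A product greater than $4$ forces $\rho_I>2$. Otherwise the symmetric splitting makes $M/2$ the Gram matrix of the Coxeter graph, with least eigenvalue $1-\rho_I/2$. By [H, §§2.7, 6.4], this matrix is positive definite exactly when $W$ is finite. It is positive semidefinite and singular only for the affine Coxeter graphs, whose products are all integers. $\square$

For the rest of this section, $(\Gamma,M)$ is an affine GCM graph. We need the following facts from [K1, Chapters 3–6], in particular Proposition 6.3 there.

- The kernel of $M$ is spanned by a vector $\delta$ with coprime entries in $\{1,\dots,6\}$. All $|M_{ij}|\le4$, and $MD$ is symmetric for some positive rational diagonal matrix $D$.
- The set $\Phi=W\{\alpha_1,\dots,\alpha_n\}$ of real roots is $\Phi^+\cup-\Phi^+$, where $\Phi^+$ consists of nonnegative vectors. The map $S_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, and every member of $\Phi^+$ is lowered by some $S_i$.
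- We have $\Phi+6\delta=\Phi$, and $\Phi$ has $O(n^2)$ classes modulo $6\mathbb Z\delta$.

Thus $\Phi^+$ is the disjoint union of the progressions $\beta+6\mathbb Z_{\ge0}\delta$, with $\beta$ ranging over
$$R=\{\beta\in\Phi^+:\beta\le6\delta\},\qquad |R|=O(n^2).$$
The *level* $c=\langle\lambda,\delta\rangle$ of a position is unchanged by firing. Parts (a) and (b) below are the known convergence criterion and the standard count of moves by roots; compare [GSS] and [BB, Chapter 4].

**Lemma 3.2.** *Let $\lambda$ have level $c$.*

*(a) If $\lambda\ne0$ and $c\ge0$, then $\lambda$ diverges.*

*(b) If $c<0$, then $\lambda$ converges in exactly $\sum_{\beta\in R}\max\bigl(0,\lceil\langle\lambda,\beta\rangle/(6|c|)\rceil\bigr)$ steps.*

*(c) If $c\neq0$ and the amounts of $k$ legal firings from $\lambda$ sum to $T$, then $k\le|R|+\sqrt{|R|\,T/(3|c|)}$.*

*(d) After $k$ firings the position has norm at most $C(k+1)\|\lambda\|$, where $C$ depends only on $M$.*

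*Proof.* Firings are invertible linear maps, and a nonzero terminal position has negative level. This gives (a).

Consider the family of values $\langle\lambda,\beta\rangle$, for $\beta\in\Phi^+$, that are positive. It is empty exactly when $\lambda$ is terminal. A legal firing at $i$ deletes the member indexed by $\alpha_i$, which is the amount fired, and only reindexes the others. Counting the family one progression at a time gives (b).

It also follows that the amounts in a legal sequence are the values of $\lambda$ on distinct positive roots. If $p$ of these roots lie in one progression, their values are positive and at least $6|c|$ apart, so they sum to at least $3|c|p(p-1)$. By the Cauchy–Schwarz inequality, $T\ge3|c|\,k(k-|R|)/|R|$, which gives (c).

Finally, the populations after $k$ firings are $\langle\lambda,S_{i_1}\cdots S_{i_k}\alpha_j\rangle$. Since $M\beta$ takes finitely many values on $\Phi$, each reflection changes a root by a bounded vector. This gives (d). $\square$

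On any E-GCM graph, the *tally* of a legal sequence is the row vector $x$ whose entry $x_i$ is the total amount fired at $i$. (It is called the score vector in [GSS].) The position reached from $\lambda$ is $\lambda-xM$.

**Lemma 3.3.** *Given an affine GCM and an integer position, one can decide convergence in polynomial time. In the convergent case one can also compute the length, the terminal position, and the tally in polynomial time.*

*Proof.* Linear algebra yields $\delta$ and $D$. We find $R$ by starting from the $\alpha_i$, applying the $S_i$ repeatedly, and keeping only the vectors between $0$ and $6\delta$. Lemma 3.2 then decides convergence and gives the length. Assume now that $c<0$.

The symmetric form with matrix $D^{-1}M$ is $W$-invariant and has $\delta$ in its radical. So the reflection in the real root $\alpha_i+6\delta$, which belongs to $W$, is $v\mapsto v-(Mv)_i(\alpha_i+6\delta)$. Following it by $S_i$ gives the translation $v\mapsto v-6(Mv)_i\delta$. Hence the orbit of $\lambda$ contains $\lambda-6c\,zM$ for every integer row vector $z$.

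The row space of $M$ is the annihilator of $\delta$, so we can solve
$$yM=\lambda-(c/\delta_1,0,\dots,0)$$
over $\mathbb Q$. Take $z_i=\lfloor y_i/(6c)\rfloor$. Then $\lambda'=\lambda-6c\,zM$ has level $c$ and norm at most $(1+24n)|c|$. By Lemma 3.2(b), the game from $\lambda'$ has $O(n^4)$ steps. Playing it gives the terminal position $\mu$, which is also that of $\lambda$.

To recover the tally, put $Q(x)=xMDx^{\mathsf T}-2\lambda Dx^{\mathsf T}$. A firing at $i$ increases $x_i$ by $f=\lambda_i-(xM)_i$, and so it changes $Q$ by
$$2fd_i\bigl((xM)_i+f-\lambda_i\bigr)=0.$$
Thus the final tally satisfies both $xM=\lambda-\mu$ and $Q(x)=0$. The solutions of the first equation form a line $x^0+t\,\delta^{\mathsf T}D^{-1}$, on which $Q=Q(x^0)-2tc$. As $c\ne0$, this determines $x$. $\square$

## 4. Sweeps and the proof of the second main result

We return to arbitrary E-GCM graphs. Fix a legal sequence of $k\ge1$ firings from a nonzero dominant position $\lambda$. Let $\lambda(t)$ and $x(t)$ be the position and the tally after $t$ steps, and put $X=\|x(k)\|$. The entries of $x(t)$ are nondecreasing in $t$, and
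$$\lambda_j(t)=\lambda_j-2x_j(t)+\sum_ix_i(t)a_{ij}.\tag{3}$$

A *stretch* is a set of consecutive steps. It *sweeps* $J$ if it fires every node of $J$, and it is *wild* if it sweeps some indefinite subgraph. A set of nodes is *tame* if it contains no indefinite subgraph. Equivalently, each of its components is E-Coxeter or affine.

**Lemma 4.1.** *If the steps $t_0+1,\dots,t_1$ sweep a connected subgraph $J$, then*
$$\langle x(t_1),\delta^J\rangle>\frac{\rho_J}{2}\,\langle x(t_0),\delta^J\rangle.$$

*Proof.* Let $j\in J$ be fired at step $t$ of the stretch. Then $\lambda_j(t)<0\le\lambda_j$, so (3) gives
$$2x_j(t_1)\ge2x_j(t)>\sum_ix_i(t)a_{ij}\ge\sum_{i\in J}x_i(t_0)a_{ij}.$$
Multiply by $\delta^J_j$ and sum over $j\in J$. $\square$

**Proposition 4.2.** *Let $r>1$ satisfy $\rho_J\ge2r$ for all indefinite $J$, and put $\sigma=\theta^nm(\lambda)$. Every nonzero $x_j(t)$ is at least $\sigma$. The sequence contains at most $n(1+\log_r(X/\sigma))$ pairwise disjoint wild stretches.*

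*Proof.* When $j$ is first fired, the amount is $\lambda_j+\sum_ix_ia_{ij}$. The terms are nonnegative and one of them is positive. By induction, the first amount fired at the $p$th distinct node is at least $\theta^{p-1}m(\lambda)$. This proves the first claim.

By Lemma 4.1, each wild stretch has a node $j$ with $x_j(t_1)>r\,x_j(t_0)$. Charge the stretch to such a node. If $p\ge1$ disjoint stretches are charged to the same node, then $X\ge\sigma r^{p-1}$. $\square$

We also use *reversal*. If a legal firing takes $\lambda$ to $\nu$, then firing the same node legally takes $-\nu$ to $-\lambda$, with the same amount. So a legal sequence from a dominant $\lambda$ to $\nu$, read backward, is a convergent game sequence from $-\nu$ with the same tally, and conversely.

*Proof of Theorem 1.2.* By Theorem 1.1, play from $\lambda$ never stops, so $G_\lambda(k)$ is defined. Scale $\lambda$ so that $m(\lambda)=1$, and hence $\sigma=\theta^n$. The letter $C$ denotes positive constants depending only on $M$. By Lemma 3.1, we may apply Lemma 3.2 to any affine subgraph after a rescaling, which changes all quantities by bounded factors.

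**Step 1: Upper bounds.** Part (a) follows from Lemma 3.2(d). For (c), one firing multiplies the norm by at most $r_2=1+\max a_{ij}$.

For (b), let $J$ be affine. Take a shortest path from the support of $\lambda$ to $J$, and fire its nodes in order, omitting the last. After these fewer than $n$ firings, the restriction to $J$ is nonzero and dominant. From then on fire only in $J$, which is always possible. By Lemma 3.2(d), the $t$th amount is at most $Ct\|\lambda\|$. So after $k$ steps the tally, and hence the position, has norm at most $Ck^2\|\lambda\|$.

**Step 2: The lower bound in (a).** We may assume that $M$ is a GCM. Let $\nu=\lambda(k)$. Its level $c$ satisfies $1\le c\le6n\|\nu\|$. By reversal and Lemma 3.2(b),
$$k\le|R|\,(1+6n\|\nu\|/c)\le12n|R|\,\|\nu\|.$$

**Step 3: Cutting the sequence.** In cases (b) and (c), $\Gamma$ is indefinite. From
$$\langle\lambda(k),\delta^I\rangle=\langle\lambda,\delta^I\rangle+(\rho_I-2)\langle x(k),\delta^I\rangle\tag{4}$$
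we get $X\le C\|\lambda(k)\|$. It therefore suffices to bound $k$ in terms of $X$. Put $\Lambda=1+\log(X/\sigma)$.

Starting from the first step, repeatedly cut off the shortest wild initial stretch, until no wild stretch remains. By Proposition 4.2 this happens at most $C\Lambda$ times. Set aside the last step of each stretch that was cut off. The other steps form at most $C\Lambda$ stretches, called *pieces*, each of which fires a tame set of nodes.

Within a piece, the firings in one component of this tame set form a legal sequence on that component. Each E-Coxeter component therefore accounts for at most $C$ firings. Hence all but $C\Lambda$ of the $k$ firings belong to affine components of pieces.

In case (c) there are no such components. Then $k\le C\Lambda$, which is the required exponential lower bound.

**Step 4: Firings in affine components.** Fix an affine subgraph $J$. A *neighbor* is a node outside $J$ that is adjacent to $J$. A *run* is a maximal stretch in which no neighbor is fired, and it is *full* if it sweeps $J$. Any piece having $J$ as a component lies in a full run. It is thus enough to count the firings in $J$ during full runs.

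During a run, the firings in $J$ form a legal sequence on $J$, at the constant level
$$\langle\lambda(t),\delta^J\rangle=\langle\lambda,\delta^J\rangle+\sum_{i\notin J}x_i(t)(A\delta^J)_i.$$
All terms on the right are nonnegative. No node of $J$ can be fired unless $\lambda$ is nonzero on $J$ or a neighbor has already been fired. So, by the first claim of Proposition 4.2, the level in a full run is at least $1/C$.

Number the full runs $0,1,2,\dots$ backward from the last. Let $T_s$ be the total amount fired in $J$ during run $s$. By Lemma 3.2(c), that run has at most $C(1+\sqrt{T_s})$ firings in $J$.

Each full run other than the earliest is immediately preceded by the firing of a neighbor $i$. Together with that step it sweeps $J\cup\{i\}$, which is indefinite. These enlarged runs are pairwise disjoint, so there are at most $C\Lambda$ full runs.

For $s\ge1$, some one neighbor $i$ precedes at least $s/n$ of the runs $0,\dots,s-1$. Let $J'=J\cup\{i\}$, and let $t_s$ be the last step of run $s$. Applying Lemma 4.1 to each of these sweeps of $J'$, with $r$ as in Proposition 4.2, gives
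$$CX\ge\langle x(k),\delta^{J'}\rangle\ge r^{s/n}\langle x(t_s),\delta^{J'}\rangle\ge r^{s/n}\,T_s\min_{j\in J}\delta^{J'}_j.$$
Thus $T_s\le Cr^{-s/n}X$, and this holds trivially for $s=0$ as well. Summing a geometric series gives $\sum_s\sqrt{T_s}\le C\sqrt X$.

There are finitely many choices of $J$, and $X\ge\sigma$. We conclude that
$$k\le C(\Lambda+\sqrt X)\le C\sqrt X\le C\sqrt{\|\lambda(k)\|}.$$
This is the lower bound in (b). $\square$

*Proof of Corollary 1.3.* For Dynkin diagrams, use Theorem 2.1. In the other cases, let an integer position $\lambda$ converge to $\mu$ in $k\ge1$ steps. Then $-\mu$ is nonzero and dominant with $m(-\mu)\ge1$, and reversal gives $\|\lambda\|\ge G_{-\mu}(k)$. The lower bounds of Theorem 1.2 now give the upper bounds on $L(N)$.

Conversely, let $\nu$ attain $G_{(1,\dots,1)}(k)$. Then $-\nu$ is an integer position that converges in exactly $k$ steps. So the upper bounds of Theorem 1.2 give the matching lower bounds on $L(N)$. $\square$

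## 5. Deciding convergence, and roots of Kac–Moody algebras

In this section $M$ is a GCM. Since it is part of the input, we need a value of $r$ in Proposition 4.2 that does not depend on $M$.

**Lemma 5.1.** *There is an absolute rational constant $r_0\in(1,3/2)$ such that every indefinite GCM graph has $\rho_I\ge2r_0$.*

*Proof.* By monotonicity it suffices to consider the minimal indefinite graphs, which are the hyperbolic Dynkin diagrams. Those with two nodes have $\rho_I=\sqrt{a_{12}a_{21}}\ge\sqrt5$. There are only finitely many others [C]. $\square$

The type of a connected subgraph can be found in polynomial time. Indeed, $\rho_J\le2$ exactly when the linear system $A_Jv\le2v$, $v\ge(1,\dots,1)^{\mathsf T}$ is feasible. In that case $J$ is affine exactly when $\det M_J=0$.

*Proof of Theorem 1.4.*

**Step 1: The algorithm.** Components can be treated separately. Dynkin diagrams are handled by direct play, and affine graphs by Lemma 3.3. So assume that $\Gamma$ is connected and indefinite and that $\lambda\ne0$. Put $a=\max a_{ij}$ and
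$$U=\frac{n\|\lambda\|(na)^n}{2r_0-2}.$$
Compute an integer $h\ge n(1+\log_{r_0}U)$ that is within a constant factor of this bound. The value of $h$ is polynomial in the length of the input.

The algorithm maintains the tally $x$ and the length of a legal sequence from $\lambda$, the current position $\lambda-xM$, and a set $K$ of nodes, initially empty. It repeats the following *round*.

1. If the current position is terminal, report convergence and return the position and the length. Otherwise fire a node with positive population, and add that node to $K$.
2. If $K$ is tame, finish the game on each component of $K$, by direct play or by Lemma 3.3, and add the resulting tallies and lengths to the totals. If one of these games diverges, report divergence.
3. If $K$ is not tame, declare a *phase* complete and reset $K$ to the empty set.
4. If $\|x\|>U$, or if more than $h$ phases are complete, report divergence.

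At the start of each round, all populations on $K$ are nonpositive. So the node fired in instruction 1 is new to $K$, and a phase has at most $n$ rounds. There are thus at most $n(h+1)$ rounds in all. Each begins with $\|x\|\le U$, and so takes polynomial time.

**Step 2: Correctness.** The reports in instructions 1 and 2 are correct by Theorem 2.1. We must show that instruction 4 never stops the algorithm when $\lambda$ converges.

In that case, extend the sequence simulated so far to a convergent game sequence, with tally $u$ and terminal position $\mu$. Identity (4) does not require dominance, and it gives
$$(\rho_I-2)\langle u,\delta^I\rangle\le-\langle\lambda,\delta^I\rangle.$$
For adjacent $i$ and $j$ we have $\delta^I_j\le\rho_I\delta^I_i\le na\,\delta^I_i$. So any two entries of $\delta^I$ have ratio at most $(na)^n$, and $\|x\|\le\|u\|\le U$.

The reversed sequence starts at the nonzero dominant integer position $-\mu$, for which $\sigma\ge1$. The complete phases give disjoint wild stretches of it. By Proposition 4.2 there are at most $h$ of them.

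**Step 3: P-hardness.** Evaluating a circuit of two-input NAND gates on given inputs is P-complete under logspace reductions [GHR]. We may assume that each gate has two distinct inputs, by replacing a repeated input with an input of value $1$. Number the wires $1,\dots,w$ in topological order, with output $w$. Let $B$ be the least power of $2$ that is at least $6w$, and put $F_k=B^{2(w-k)}$.

Build a graph with all nonzero $a_{ij}$ equal to $1$, together with a position, as follows.

- Each wire $k$ has two nodes $(k,0)$ and $(k,1)$, of *weight* $F_k$.
- If $k$ is an input of value $e$, put population $F_k$ on $(k,e)$ and $-F_k$ on $(k,1-e)$.
- If $k$ is a gate with inputs $i$ and $j$, put population $F_k-BF_k$ on both of its nodes. Add four nodes $(k,e,f)$, for $e,f\in\{0,1\}$, each of weight $BF_k$ and population $BF_k-F_i-F_j$. Join $(k,e,f)$ to $(i,e)$, $(j,f)$, and $(k,1-ef)$.
- Add a triangle with zero populations, and join one of its nodes to $(w,1)$.

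This can be done in logarithmic space. Outside the triangle there are at most $6w$ nodes, and the weights of adjacent nodes differ by a factor of at least $B$.

Call $(k,e)$ *true* if wire $k$ has value $e$. Call $(k,e,f)$ true if the inputs of gate $k$ have values $e$ and $f$. Fire each true node once, in order of decreasing weight. By induction, each has population equal to its weight when its turn comes, so the sequence is legal.

Consider a node of weight $F$. If it is true, its population just after it is fired is $-F$. If it is not true, its initial population plus all that it receives from heavier neighbors is at most $-F$. In both cases its lighter neighbors contribute at most $6wF/B\le F$. So all populations outside the triangle end up nonpositive.

If the output is $0$, the triangle is untouched and the game has ended. If the output is $1$, the triangle carries $(1,0,0)$, which diverges. Thus the position converges exactly when the output is $0$. Since P is closed under complement, the proof is complete. $\square$

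The same rounds solve a basic problem about Kac–Moody algebras.

**Corollary 5.2.** *Given a GCM $M$ and an integer vector $v$ in binary, one can decide in polynomial time whether $\sum v_i\alpha_i$ is a root of the Kac–Moody algebra $\mathfrak g(M)$.*

*Proof.* We use these facts from [K1, Chapters 1, 3, and 5].

- The set of roots is stable under $W$ and under negation. Each root is positive or negative and has connected support. The roots supported in $J$ are the roots of $\mathfrak g(M_J)$.
- A nonzero integer vector $v\ge0$ with connected support and $Mv\le0$ is a root (Lemma 5.3 there).
- In finite or affine type, with invariant form $(\cdot|\cdot)$, a nonzero integer vector $v$ is a root if and only if either $(v|v)\le0$ or all the numbers $v_j(\alpha_j|\alpha_j)/(v|v)$ are integers (Proposition 5.10 there).

We may assume that $v\ge0$. Play the game for $M^{\mathsf T}$ from the position $(Mv)^{\mathsf T}$. Transposition does not change the types of subgraphs. Firing $i$ corresponds to replacing $v$ by $S_iv$, so the current vector is $v(t)=v-x(t)^{\mathsf T}$.

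Run the rounds above without instruction 4, making three tests before each round. First, reject unless the current vector is nonnegative with nonempty connected support. Second, if its support is tame, decide by the third fact. Third, if the position is terminal, accept, as the second fact allows. Also reject if instruction 2 finds a divergent subgame.

The decisions made by the second and third tests are correct by $W$-invariance. To justify the other rejections, suppose a round begins with a positive root. Its support is not tame, whereas the round fires only nodes of a tame set. Some positive coordinate is therefore untouched, and the vector remains a positive root throughout the round. Its height drops at each firing, so no subgame diverges.

It remains to bound the number of phases. A firing of $j$ at step $t$ requires $2v_j(t-1)>\sum_ia_{ji}v_i(t-1)$. Suppose a phase with steps $t_0+1,\dots,t_1$ sweeps an indefinite $J$ and ends with $v(t_1)\ge0$. Then $2v_j(t_0)>\sum_{i\in J}a_{ji}v_i(t_1)$ for every $j\in J$. Pairing with a positive left eigenvector of $A_J$ shows that $v_j(t_1)<v_j(t_0)/r_0$ for some $j$.

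The coordinates are nonincreasing integers, so at most $n(1+\log_{r_0}\|v\|)$ phases end with a nonnegative vector. Each round starts with a vector between $0$ and $v$, and so takes polynomial time. $\square$

## 6. Comments

The rate in Theorem 1.2 is not determined by the Coxeter group. Take a cycle with all edge products equal to $1$, as in [D1, Lemma 4.14], and let $g$ be the geometric mean of the $a_{i,i+1}$. The group is always of type $\widetilde A_{n-1}$, but (2) gives $\rho_I=g+g^{-1}$. Growth is therefore linear when $g=1$, and exponential under every strategy when $g\ne1$. The absence of affine submatrices also enters the characterization of convex cocompact reflection groups in [DGKLM]. Theorem 1.2 shows that, for infinite irreducible $W$, this condition alone is equivalent to forced exponential growth in the numbers game.

By Kac's theorem [K2], the positive roots attached to a quiver without loops are the dimension vectors of its indecomposable complex representations. Corollary 5.2 thus decides in polynomial time whether such a representation exists in a given dimension. Likewise, the convergent positions form the negative of the Tits cone [E1], so Theorem 1.4 is a polynomial-time membership test for the rational points of that cone.

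Two questions remain open here. We have not determined the best dependence on $\theta$ in Theorem 1.1 when $\theta<1$. Also, the proof of Theorem 1.4 uses integrality to bound the nonzero terminal populations away from zero, and we do not know whether convergence is decidable for E-GCMs and positions with algebraic entries.
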